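\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Disc}{\mathrm{Disc}\,}
\newcommand{\av}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}

\begin{document}

\begin{center}
{\LARGE THE EXACT TWO-POINT FUNCTION}\\[0.4cm]
{\LARGE OF A VERTEX MODEL COUPLED TO 2D GRAVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the two-matrix model with gaussian potentials and the interactions
$\tr AB$, $\tr ABAB$ and $\tr A^2B^2$. Kavalov reduced its planar loop
equations to a non-linear integral equation for the generating function of
$\langle\tr A^kB^l\rangle$, which he could treat by iteration. We solve this
equation. It has the form of the lattice KdV equation, and its solution is a
ratio of explicit Coulomb gas series that converge everywhere off the
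spectrum. The result is non-perturbative. It holds throughout the interior of
the region where the matrix integral converges, whether the spectrum has one
cut or two. For the commutator model it reduces to the logarithmic derivative
of a Fredholm determinant.
\end{abstract}

\section{Introduction}

Matrix models of 2D gravity are usually solved by reduction to eigenvalues.
This gives the free energy and the correlators of a single matrix, but it
discards the relative orientation of different matrices. Correlators such as
$\langle\tr A^kB^l\rangle$, which describe surfaces with changing boundary
conditions, depend on these angular variables. They are known in closed form
when the matrices interact through $\tr AB$ \cite{St,BE,EO}.

Vertex models require the interaction $\tr ABAB$. Kavalov \cite{K} showed that
the planar loop equations of the simplest such model close. He obtained an
equation of Hammerstein type for the two-point function and left its explicit
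solution open. Many related models have been solved since: the plaquette model
\cite{CK}, the $ABAB$ model with quartic potentials \cite{KZJ}, the six-vertex
model \cite{ZJ,Ko,EPZJ}, and quartic models at special couplings \cite{Ku}.
The commutator model of Hoppe \cite{H,KKN} is a boundary case of Kavalov's.
These solutions give free energies and one-matrix resolvents. The joint
distribution of the two matrices has been studied in the strong coupling limit
\cite{BHH,OF,GMS}, and mixed moments have been computed numerically
\cite{KZ,PS}. To our knowledge no solution of Kavalov's equation with the
$ABAB$ term present is known, even for the commutator model.

In this letter we give the solution, eq.~(\ref{main}) below. It expresses the
two-point function through a one-dimensional gas whose activity is built
explicitly from the eigenvalue density. No integral equation for angular
variables remains to be solved.

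In the next section we define the model and establish its large $N$ limit at
all couplings. In section 3 we bring the loop equations to the lattice KdV
form and construct the activity. In section 4 we state and prove the formula,
and then take its free and commutator limits.

\section{A model}

Let $A,B$ be hermitian $N\times N$ matrices with the weight $e^{-NS}$,
where\footnote{The action printed in \cite{K} contains $-2c$. The propagators
and loop equations there correspond to $-c$, which we use.}
\be
S=\tr\Big[\frac r2(A^2+B^2)-cAB+\frac\lambda2ABAB+\frac\kappa2A^2B^2\Big].
\ee
We take $r>0$, $|\lambda|<\kappa$ and any real $c$. This is the interior of
the region of convergence. Since $B\to-B$ reverses the sign of $c$, we may
assume $c\ge0$. Put
\be
Q(x,y)=r+\lambda xy+\frac\kappa2(x^2+y^2)\ge r,\qquad
m(x)=\frac{cx}{Q(x,x)} .
\ee
In the eigenbasis of $A$ the entries $B_{ij}$, $i\le j$, are independent
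gaussian variables with mean $m(x_i)\delta_{ij}$ and variance
$1/(NQ(x_i,x_j))$. Integrating them out leaves the weight
\be
\prod_{i<j}(x_i-x_j)^2\prod_{i,j}Q(x_i,x_j)^{-1/2}\prod_ie^{-NV(x_i)},
\qquad V(x)=\frac{rx^2-cx\,m(x)}2 .
\ee

After a common rescaling of $A$ and $B$ we can write
\be
\lambda=-\kappa\cos\theta,\quad r=\frac\kappa2\sin^2\theta,\quad
0<\theta<\pi;\qquad
\delta=\frac\theta2,\quad g=\frac2\kappa,\quad\beta=\frac c{\kappa+\lambda}.
\label{norm}
\ee
Throughout, $x=\sinh u$ and $x_\pm=\sinh(u\pm i\theta)$, and similarly for
$y=\sinh v$. Then
\be
\begin{gathered}
gQ(x,y)=(x_+-y)(x_--y),\qquad m(x)=\frac{\beta x}{x^2+\cos^2\delta},\\
V(x)=\frac r2\Big(x^2+\frac{\beta^2}{x^2+\cos^2\delta}\Big)+\mathrm{const}.
\end{gathered}
\label{Q}
\ee

The potential grows quadratically and $-\log Q$ is continuous and bounded
above. The large deviation principle for mean field log-gases
\cite[section 2]{BGK} therefore applies: the empirical measure of the $x_i$
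converges to the minimizer of
\be
\int V\,d\rho+\frac12\iint\log\frac{gQ(x,y)}{(x-y)^2}\,d\rho(x)\,d\rho(y),
\label{energy}
\ee
provided the minimizer is unique. To see that it is, write the kernel as
$k_1(u-v)+k_2(u+v)$, with
\[
k_1(u)=\log\frac{\cosh u-\cos\theta}{\cosh u-1},\qquad
k_2(u)=\log\frac{\cosh u+\cos\theta}{\cosh u+1}.
\]
The Fourier transforms are
\[
\hat k_1(k)=2\pi\frac{\cosh\pi k-\cosh(\pi-\theta)k}{k\sinh\pi k},\qquad
\hat k_2(k)=-2\pi\frac{\cosh\theta k-1}{k\sinh\pi k}.
\]
Convexity of $\cosh$ gives $\hat k_1>|\hat k_2|$, so (\ref{energy}) is
strictly convex. Its minimizer $\rho$ is thus unique, and hence even.

The Euler--Lagrange conditions say that
\[
U(x)=V(x)+\int\log\frac{gQ(x,y)}{(x-y)^2}\,d\rho(y)
=V(x)+\int\log\Big|\frac{x^2-y_+^2}{x^2-y^2}\Big|\,d\rho(y)
\]
is constant on the support $\Sigma$ of $\rho$ and not smaller elsewhere. So
$\rho$ is also the equilibrium measure of a one-matrix model with the real
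analytic potential $V(x)+\int\log Q(x,y)\,d\rho(y)$. By \cite{DKM}, such a
measure lives on finitely many compact intervals, and its density is the
square root of the positive part of a real analytic function. In particular
the density $\rho(x)$ is H\"older continuous on the whole line.

There are at most two intervals. Indeed, $V$ is convex in $\xi=x^2$. The
second $\xi$-derivative of the last logarithm is
$(\xi-y^2)^{-2}-\mathrm{Re}\,(\xi-y_+^2)^{-2}$, which is positive because
$|\xi-y_+^2|^2=g^2Q(x,y)Q(-x,y)>(\xi-y^2)^2$. Hence $U$ is strictly convex in
$\xi$ off the support, and there can be no gap between two occupied values of
$\xi$. We treat the one-cut and two-cut cases together.

Now apply Wick's theorem to $B$ at fixed $A$. Since $m$ and $1/Q$ are bounded,
the moments of $B$ are bounded uniformly in $N$. By the symmetry
$A\leftrightarrow B$, so are those of $A$. We can therefore pass to the limit
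in $\langle\frac1N\tr A^{k_1}B\cdots A^{k_n}B\rangle$. As for any gaussian
band matrix \cite{Sh}, the limit is the sum over non-crossing partial pairings
of the letters $B$. Each face of a pairing carries a variable integrated with
$\rho$. Each pair gives a factor $1/Q$, each unpaired $B$ a factor $m$, and
each $A$ the variable of its face. In particular,
\be
\Phi(x,z)=\lim_{N\to\infty}
\Big\langle\frac1N\tr\frac1{x-A}\,\frac1{z-B}\Big\rangle
\ee
exists for non-real $x,z$. It is the double Cauchy transform of a probability
measure on $\Sigma\times\Sigma$, so it is holomorphic for $x,z\notin\Sigma$.

\section{Loop equations}

Sorting the pairings according to the partner of the first $B$ gives, for
large $|z|$,
\be
\Phi(x,z)=\int\frac{\gamma(y)\rho(y)\,dy}{x-y},\qquad
\frac1{\gamma(y)}=z-m(y)-\int\frac{\gamma(y')\rho(y')\,dy'}{Q(y,y')} .
\label{Ham}
\ee
The second relation is the Hammerstein equation of \cite{K}, whose unknown is
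$-\gamma$. By the contraction principle it has exactly one solution with
$|\gamma|\le2/|z|$ when $|z|$ is large.

Let $J=\{u\in\mathbb R:\sinh u\in\Sigma\}$ and
$\Disc h(u)=h(u+i0)-h(u-i0)$. Partial fractions in (\ref{Q}) show that
$\gamma(x)=-2\cosh u/f(u)$, where
\be
f(u)=-2\,(z-m(x))\cosh u+\frac{ig}{\sin\theta}
\big(\Phi(x_+,z)-\Phi(x_-,z)\big).
\label{f}
\ee

The equation for $\rho$ is handled by the gluing device of \cite{H,KKN,Ko}.
Define
\be
G(w)=t_0(w)^2+2g\int\frac{\rho(y)\,dy}{\sinh^2(w-v)+\sin^2\delta},\qquad
t_0(w)=\cosh w+\frac\beta{\cosh w}.
\label{G}
\ee
This function is even, $i\pi$-periodic and real on the real axis, with cuts
$J\pm i\delta$. Since $\rho$ is even,
$\omega(u)=\int\coth(u-v)\rho(y)dy$ equals $\cosh u\int\rho(y)dy/(x-y)$. One
has
\begin{gather*}
G(w)=t_0(w)^2+\frac{2ig}{\sin\theta}
\big(\omega(w+i\delta)-\omega(w-i\delta)\big),\\
t_0(u+i\delta)^2-t_0(u-i\delta)^2=\frac{2ig}{\sin\theta}\,\frac{dV}{du}.
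\end{gather*}
The condition $dU/du=0$ on $J$ therefore becomes
\be
G(u+i\delta\pm i0)=G(u-i\delta\mp i0)\equiv G_\pm(u),\qquad
G_+-G_-=-\frac{4\pi g}{\sin\theta}\,\rho(x)\cosh u .
\label{glue}
\ee
In particular $G_\pm$ are real. Equation (\ref{Ham}) now reads
\be
f(u)\;\Disc\frac{ig}{\sin\theta}\Phi=G_+(u)-G_-(u),\qquad u\in J.
\label{KdV}
\ee
Apart from the explicit term in $f$, the left side is a product of two
differences of $\Phi$. They are taken across the diagonals of a quadrilateral
with vertices $u\pm i0$ and $u\pm i\theta$. The right side is the difference
of two parameters attached to its edges. This is the form of the lattice
potential KdV equation \cite{NC}, and it suggests looking for a linear problem.

The linear problem will involve a square root of $G$. Let $D$ be the
half-strip $\mathrm{Re}\,w>0$, $0<\mathrm{Im}\,w<\pi/2$, with the cut
$J+i\delta$ removed. By its symmetries and (\ref{glue}), $G$ is real on the
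whole boundary of $D$. It has poles only at $w=\infty$ and, if $\beta>0$, at
$w=i\pi/2$. They are simple in the local parameters $e^{-2w}$ and
$(w-i\pi/2)^2$. By Schwarz reflection, $G$ extends to a meromorphic function on
the Schottky double of $D$. Its degree is two if $\beta>0$ and one if
$\beta=0$.

Let $G_*$ be the maximum of $G$ on the upper side of $D$. If $\beta>0$, then
$G\to-\infty$ at both ends of this side. Every value $\le G_*$ is taken there
twice, counting multiplicity, and so is taken nowhere else. If $\beta=0$, every
such value is taken once on the closed upper side, with the same conclusion.
Hence $G-G_*$ avoids $(-\infty,0]$ in the strip $|\mathrm{Im}\,w|<\pi/2$,
including the banks of the cuts. We can thus define, with the principal branch,
\be
t(w)=\sqrt{G(w)-G_*}\,.
\label{t}
\ee
Its real part vanishes on the edges of the strip, so $t$ extends by
reflection. It satisfies
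\be
\begin{gathered}
t(-w)=t(w),\qquad t(w+i\pi)=-t(w),\\
t(u+i\delta\pm i0)=t(u-i\delta\mp i0)\equiv t_\pm(u)>0\qquad(u\in J).
\end{gathered}
\label{tglue}
\ee
The function that will serve as the activity is
\be
\sigma(x)=\frac{t_--t_+}{4\pi\sin\delta}
=\frac{g\,\rho(x)\cosh u}{\sin\delta\,\sin\theta\,(t_++t_-)},\qquad
\Omega(x)=\int\frac{\sigma(y)\,dy}{x-y}.
\label{sigma}
\ee
It is even, non-negative, H\"older continuous and supported on $\Sigma$.

Both $t$ and $t_0$ have positive real part in the strip, so their singular
parts agree in sign. Thus $t-t_0$ has no poles and decays at infinity.
Comparing discontinuities and using Liouville's theorem, we find
\be
t(w)=t_0(w)+2i\sin\delta\,
\big(\Omega(\sinh(w+i\delta))-\Omega(\sinh(w-i\delta))\big).
\label{trep}
\ee
Consequently $s(u)=t(u+i\delta)+t(u-i\delta)$ is analytic across $J$, where it
equals $t_++t_-$, and
\be
s(u)=t_0(u+i\delta)+t_0(u-i\delta)
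+2i\sin\delta\,\big(\Omega(x_+)-\Omega(x_-)\big).
\label{s}
\ee
Inserting this in (\ref{sigma}) gives a relation that we use at the end:
\be
\rho(x)=r\,\sigma(x)\Big(1+\frac c{Q(x,x)}
+(\kappa+\lambda)\int\frac{\sigma(y)\,dy}{Q(x,y)}\Big).
\label{rhosigma}
\ee

For one cut, $J=[-b,b]$, these functions are given by an elliptic integral.
Let $p(w)$ map the polygon $D$ onto the upper half-plane, with $p(i\pi/2)=0$
and $p\sim e^{2w}/4$ at infinity. Let $p_1<p_b<p_2<p_3$ be the images of
$i\delta+i0$, $b+i\delta$, $i\delta-i0$ and $0$. The function $G$ is rational
in $p$, with at most simple poles at $0$ and $\infty$. Matching the poles gives
\[
\frac{dw}{dp}=\frac{p-p_b}{2\sqrt{p(p-p_1)(p-p_2)(p-p_3)}},\qquad
t=\sqrt p+\frac{\beta\sqrt{p_1p_2p_3}}{p_b\sqrt p}.
\]
Then $\sigma$ and $\rho$ follow from (\ref{sigma}), and $b$ obeys the
condition $\int\rho=1$.

\section{Solution}

For a symmetric function $O$ of any number $n$ of points $y_j\in\Sigma$, put
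\be
\av{O}=\frac1{\Xi}\sum_{n=0}^\infty\frac1{n!}\int O\,
\prod_{i<j}\frac{\kappa\,(y_i-y_j)^2}{2\,Q(y_i,y_j)}\;
\prod_{j=1}^n\frac{\sigma(y_j)\,dy_j}{(x-y_j)(z-y_j)},
\label{gas}
\ee
where $\Xi=\Xi(x,z)$ is the same series with $O=1$. Let
$a=i\sqrt{r/(\kappa+\lambda)}$, which equals $i\cos\delta$ in the
normalization (\ref{norm}). Our result is the following.

\medskip\noindent
{\bf Theorem.} {\it Let $r>0$, $|\lambda|<\kappa$, $c\ge0$. Then
\be
\begin{split}
\Phi(x,z)={}&\frac\kappa2(x-a)(z-a)
\av{\prod_j\Big(1+\frac{2r}{\kappa a(a-y_j)}\Big)-1}\\
&+c\,\av{\sum_j\frac a{a-y_j}}
+\frac ra\big(\Omega(x)+\Omega(z)-\Omega(a)\big).
\end{split}
\label{main}
\ee
All the series converge absolutely for all $x,z\notin\Sigma$. After
multiplication by $\Xi$, the identity holds for all such $x,z$.}
\medskip

The solution of the Hammerstein equation is then $\gamma=-2\cosh u/f$, with
$f$ given by (\ref{f}). Equations (\ref{rhosigma}) and (\ref{main}) are
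covariant under the rescaling of the matrices if $\sigma(y)dy$ scales like
$y^2$. They therefore hold for the original couplings as well.

Denote the right side of (\ref{main}) by $\tilde\Phi$, and let $\tilde f$ be
(\ref{f}) with $\tilde\Phi$ in place of $\Phi$. We shall show that they satisfy
(\ref{KdV}).

\medskip\noindent{\it Convergence and boundary values.}
Schur's Pfaffian identity can be written as
\[
\mathrm{Pf}\Big(\frac{\eta_k-\eta_l}{1+\eta_k\eta_l}\Big)
=\prod_{k<l}\frac{\eta_k-\eta_l}{1+\eta_k\eta_l}.
\]
Apply it to the $2n$ numbers $e^{v_j+i\delta}$ and $-e^{-v_j+i\delta}$, where
$y_j=\sinh v_j$. The modulus of the right side is the pair product in
(\ref{gas}) times $\prod_j(\cosh v_j/\sin\delta)$. The entries of the Pfaffian
are bounded, since $|1+\eta_k\eta_l|\ge\sin\theta$. By Hadamard's inequality
the pair product is at most $C^nn^{n/2}$. So the series converge absolutely
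and locally uniformly whenever $|O|\le C^n$.

Next insert
\be
\prod_j\frac1{x-y_j}=\sum_j\frac1{x-y_j}\prod_{k\ne j}\frac1{y_j-y_k}.
\label{pf}
\ee
The new denominators cancel against the pair product. For the functions $O$
used below, the terms with $n\ge1$ then sum to
$\int\sigma(y)h(y)\,dy/(x-y)$, where $h$ is holomorphic near $\Sigma$ and of
order $1/z$. By the Plemelj--Privalov theorem, the series have continuous
boundary values in $x$ on both banks of $\Sigma$, and $\Xi=1+O(1/z)$ uniformly
in $x$. From now on $|z|>z_0$, with $z_0$ so large that $|\Xi|\ge1/2$ for
all $x$.

\medskip\noindent{\it A linear jump problem.}
Let $v$ now be a complex variable modulo $2\pi i$. Let
$\Gamma=J\cup(J+i\pi)$ be the preimage of $\Sigma$ under $\sinh$, and put
$P_x(\zeta)=(x-\sinh\zeta)(z-\sinh\zeta)$. For $x\notin\Sigma$ define
\be
\phi_x(v)=\av{\prod_j\frac{\sinh(v-i\delta)-y_j}{\sinh(v+i\delta)-y_j}},
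\qquad F_x(v)=\frac{\phi_x(v)}{\cosh v}.
\ee
The function $\phi_x$ is bounded and holomorphic off $\Gamma-i\delta$. Every
factor in the product equals one at $v=\pm i\pi/2$, so
\be
\phi_x(\pm i\pi/2)=1.
\label{one}
\ee

To find its discontinuity, use (\ref{pf}) with $\sinh(v+i\delta)$ in place of
$x$. For $\zeta\in J$ and $y=\sinh\zeta$ this gives
\[
\Disc\phi_x(\zeta-i\delta)=-2\pi i\,\frac{\sigma(y)(y_--y)}{P_x(\zeta)}
\av{\prod_k\frac{(y_--y_k)(y-y_k)}{gQ(y,y_k)}}.
\]
By (\ref{Q}) the last average is $\phi_x(\zeta+i\delta)$. Also
$y_--y=-2i\sin\delta\cosh(\zeta-i\delta)$. On $J+i\pi$ the sign is reversed,
and so is the sign of $\Disc t$. Thus $\psi=F_x$ satisfies
\be
\Disc\psi(\zeta-i\delta)=\Disc t(\zeta+i\delta)\,
\frac{\cosh(\zeta+i\delta)}{P_x(\zeta)}\;\psi(\zeta+i\delta),
\qquad\zeta\in\Gamma.
\label{jump}
\ee

Call $\psi$ {\it admissible} if it is meromorphic off $\Gamma-i\delta$, has no
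poles on $\Gamma\pm i\delta$, has continuous boundary values obeying
(\ref{jump}), and is $O(e^{-|\mathrm{Re}\,v|})$ at infinity.

For fixed $x$ and sufficiently large $|z|$, an admissible $\psi$ with at most
simple poles at $\pm i\pi/2$ and no other poles is a multiple of $F_x$. Indeed,
$\phi=\psi\cosh v$ is then bounded, so Liouville's theorem gives
\[
\phi(v)=C+\frac1{4\pi i}\int_\Gamma\coth\frac{\zeta-i\delta-v}2\;
\Disc\phi(\zeta-i\delta)\,d\zeta .
\]
Insert (\ref{jump}) and restrict $v$ to $\Gamma+i\delta$, which is disjoint
from $\Gamma-i\delta$. The result is a linear integral equation with a kernel
of order $1/z$. So $C$ determines $\phi$, and the space of solutions is
one-dimensional.

\medskip\noindent{\it Shifting $u$ by $i\theta$.}
Introduce
\[
R_w(v)=\frac{\cosh\frac{w+v}2}{\sinh\frac{w-v}2}.
\]
It obeys the elementary identities
\be
\begin{gathered}
\frac{R_{u+i\delta}(\zeta-i\delta)}{R_{u+i\delta}(\zeta+i\delta)}
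=\frac{x-\sinh\zeta}{x_+-\sinh\zeta},\qquad R_w(\pm i\pi/2)=\pm i,\\
\partial_v\log R_w(i\pi/2)=\tanh w+\frac i{\cosh w}\equiv\ell(w).
\end{gathered}
\label{R}
\ee
Take $u$ non-real and close to the real axis, and set
\[
\psi_+=\frac{F_{x_+}}{R_{u+i\delta}},\qquad
\psi_-=R_{u-i\delta}\,F_{x_-},\qquad\chi=\psi_++\psi_-.
\]
By the first identity in (\ref{R}), both $\psi_\pm$ are admissible for the
parameter $x$. By the second identity and (\ref{one}), their poles at
$\pm i\pi/2$ cancel in $\chi$. The remaining poles are at
$v=i\pi-u-i\delta$ for $\psi_+$ and at $v=u-i\delta$ for $\psi_-$.

Consider the difference operator
\[
(T\chi)(v)=t(v)\chi(v)-\frac{P_x(v-i\delta)}{\cosh v}\,\chi(v-i\theta).
\]
We claim that $T\chi$ is admissible. For $\zeta\in\Gamma$ write
$\chi^\pm=\chi(\zeta-i\delta\pm i0)$, $\chi^0=\chi(\zeta+i\delta)$,
$t_\pm=t(\zeta+i\delta\pm i0)$ and $q=P_x(\zeta)/\cosh(\zeta+i\delta)$. The
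two boundary values of $T\chi$ at $\zeta+i\delta$ are
$t_\pm\chi^0-q\chi^\pm$. By (\ref{jump}) they coincide, so $T\chi$ has no cut
there. At $\zeta-i\delta$ only the first term of $T\chi$ jumps, and
(\ref{tglue}) gives
\[
q\,\Disc T\chi(\zeta-i\delta)=q\,(t_-\chi^+-t_+\chi^-)
=(t_+-t_-)\,(T\chi)(\zeta+i\delta).
\]
This is (\ref{jump}). Finally, if $\chi\sim Ce^{\mp v}$ as $v\to\pm\infty$,
both terms of $T\chi$ tend to $C/2$. They cancel, so $T\chi$ decays as
required.

The poles of $\chi(v-i\theta)$ are cancelled by the zeros of
$P_x(v-i\delta)$. At the pole of $\psi_+$ we have $t(v)=-t(u+i\delta)$, and at
that of $\psi_-$ we have $t(v)=t(u-i\delta)$. So the left side of
\be
T\chi+t(u+i\delta)\,\psi_+-t(u-i\delta)\,\psi_-=C(u)\,F_x
\label{Lax}
\ee
is admissible and has only simple poles at $\pm i\pi/2$. This proves
(\ref{Lax}), with some $C(u)$, for sufficiently large $|z|$. It extends to
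$|z|>z_0$ by analyticity. Equation (\ref{Lax}) is the linear problem for
(\ref{KdV}).

\medskip\noindent{\it The coefficient $C(u)$.}
Let $v_0=i\pi/2$ and define the linear functional
\[
L_x\phi=-\beta\,\phi'(v_0)+\frac i{\sin\theta}(x-a)(z-a)\,\phi(v_0-i\theta).
\]
The points $v_0$ and $v_0-i\theta$ do not lie on $\Gamma-i\delta$. From the
definition of $\phi_x$ and $i\cos3\delta-a=2r/(\kappa a)$ we get
\[
\phi_x'(v_0)=2\sin\delta\,\av{\sum_j\frac1{a-y_j}},\qquad
\phi_x(v_0-i\theta)=\av{\prod_j\Big(1+\frac{2r}{\kappa a(a-y_j)}\Big)}.
\]
Therefore
\be
\frac{ig}{\sin\theta}\tilde\Phi=L_x\phi_x-\frac i{\sin\theta}(x-a)(z-a)
+2\sin\delta\,\big(\Omega(x)+\Omega(z)-\Omega(a)\big).
\label{PhiL}
\ee

Multiply (\ref{Lax}) by $\cosh v$ and let $v\to v_0$. In this limit
$t(v)\cosh v\to\beta$ and $\psi_\pm\cosh v\to\mp i$. Since
$P_x(v_0-i\delta)=(x-a)(z-a)$, we obtain
\be
C=\beta\chi(v_0)-(x-a)(z-a)\chi(v_0-i\theta)-is
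=iL_x(\chi\cosh v)-is .
\label{C}
\ee
Now use (\ref{R}), taking $\zeta=v_0-i\delta$ in the first identity. It gives
\[
iL_x(\psi_\pm\cosh v)=\pm L_{x_\pm}\phi_{x_\pm}+\beta\,\ell(u\pm i\delta).
\]
Substitute this and (\ref{s}) into (\ref{C}), and note that
\[
\sum_\pm\big(\beta\,\ell(u\pm i\delta)-i\,t_0(u\pm i\delta)\big)
=2\,(m(x)-a)\cosh u .
\]
Comparing with (\ref{PhiL}), and using $x_+-x_-=2i\sin\theta\cosh u$, we find
$C(u)=\tilde f(u)$.

\medskip\noindent{\it The discontinuity in $x$.}
Let $u$ approach a point of $J$ from either side, at fixed generic $v$. The
points $x_\pm$ stay away from $\Sigma$, so $\psi_\pm$, $T\chi$ and $\tilde f$
are continuous in $u$. On the left side of (\ref{Lax}) only
$t(u\pm i\delta)$ jump, by $\pm(t_+-t_-)$. Hence, with $\Disc$ now taken in
$u$,
\[
\tilde f\;\Disc\phi_x(v)=(t_+-t_-)\,\chi(v)\cosh v .
\]
By analyticity in $v$ this holds near $v_0$ and $v_0-i\theta$, so we can apply
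$L_x$. With (\ref{C}) this gives
\[
\tilde f\;\Disc L_x\phi_x=(t_+-t_-)(s-i\tilde f).
\]
By (\ref{sigma}), $2\sin\delta\,\Disc\Omega=i(t_+-t_-)$. Adding the two
contributions to (\ref{PhiL}), and recalling that $s=t_++t_-$ on $J$, we
arrive at
\[
\tilde f\;\Disc\frac{ig}{\sin\theta}\tilde\Phi=(t_+-t_-)\,s=G_+-G_-.
\]
This is (\ref{KdV}).

It remains to identify the solution. As $x\to\infty$, only the $n=1$ term
survives in the first line of (\ref{main}). It tends to
$\frac ra(\Omega(a)-\Omega(z))$, so $\tilde\Phi\to0$. As $z\to\infty$,
$\tilde\Phi(x_\pm,z)$ stays bounded uniformly for $u\in J$. Hence
$\tilde\gamma=-2\cosh u/\tilde f=1/z+O(z^{-2})$.

By (\ref{glue}) and (\ref{KdV}),
$\Disc\tilde\Phi=-2\pi i\rho\tilde\gamma$, so $\tilde\Phi$ is the Cauchy
transform of $\rho\tilde\gamma$. The definition of $\tilde f$ then says that
$\tilde\gamma$ solves (\ref{Ham}). By uniqueness, $\tilde\Phi=\Phi$ for large
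$|z|$. Both $\Xi\tilde\Phi$ and $\Xi\Phi$ are holomorphic on the connected set
$(\mathbb C\setminus\Sigma)^2$, so they agree everywhere on it. This proves
the theorem.

\medskip\noindent{\it The free case.}
As a check, let $c<r$ and $\kappa\to0$ at fixed $\lambda/\kappa$, in the
original variables. Then $a\to\infty$ and $\sigma\to\rho/(r+c)$, and only the
terms $n\le1$ survive. Equation (\ref{main}) becomes
\[
\frac1\Phi=\frac1I+\frac1{r+c},\qquad
I=\int\frac{\rho(y)\,dy}{(x-y)(z-y)}.
\]
For the semicircle law with resolvent $W$ one has
$1/I=1/(W(x)W(z))-r/(r^2-c^2)$. So $1/\Phi=1/(W(x)W(z))-c/(r^2-c^2)$, which is
the known answer for two correlated gaussian matrices.

\medskip\noindent{\it The commutator model.}
Fix $\kappa>0$ and $0\le c<r$, put $\epsilon^2=2r/\kappa$, and let
$\lambda\downarrow-\kappa$. The quartic part of the action becomes
$-\frac\kappa4\tr[A,B]^2$.

The large $N$ limit of section 2 exists at $\lambda=-\kappa$ too. There the
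kernel $\log(1+\epsilon^2/(x-y)^2)$ has the positive Fourier transform
$2\pi(1-e^{-\epsilon|k|})/|k|$. The moments stay bounded because
$|m(x)|\le c|x|/r$ and $A$, $B$ have the same law. For the same reason, the
pairing sum bounds $X=\max\Sigma$ by $X\le cX/r+2/\sqrt r$, uniformly in
$\lambda$. Every limit point of $\rho$ minimizes the limiting energy. Hence
$\rho$, the pairing sums and $\Phi$ converge to those of the commutator model.

By (\ref{rhosigma}), $\sigma\le\rho/r$ and $\sigma/\rho\to1/(r+c)$ uniformly.
Once $|a|\ge X$, the pair factors in (\ref{gas}) are at most one. We can
therefore take the limit of (\ref{main}) term by term, and find that $\Phi$ is
$r+c$ times the mean number of particles. By Cauchy's determinant formula the
limiting pair product is $\det\big(i\epsilon/(y_i-y_j+i\epsilon)\big)$. So
$\Xi=\det(1+K/(r+c))$ is a Fredholm determinant, and
\be
\Phi(x,z)=(r+c)\,\mathrm{Tr}\,\frac K{r+c+K},\qquad
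K(y,y')=\frac{i\epsilon}{y-y'+i\epsilon}\;\frac{\rho(y')}{(x-y')(z-y')}.
\label{comm}
\ee
Here $\rho$ is the known eigenvalue density of the commutator model
\cite{H,KKN}.

\section{Comments}

Formula (\ref{main}) replaces the non-linear equation of \cite{K} by explicit
series. The symmetry $\Phi(x,z)=\Phi(z,x)$, which had to be imposed there as a
separate condition, is manifest. The $n$-particle term of (\ref{gas}) is of
order $(xz)^{-n}$, so $\langle\tr A^kB^l\rangle$ involves only the terms with
$n\le\min(k,l)+2$.

Several known ideas guided the derivation, although the proof does not rely on
them. The classical equations of motion of the model are the relations of the
Askey--Wilson algebra \cite{Zh}. The square root (\ref{t}) and the operator $T$
were suggested by the bidiagonal form of its representations \cite{Te}. The
jump problem (\ref{jump}) is in the spirit of the direct linearization of
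lattice KdV equations \cite{NQC}. Series of the type (\ref{gas}) appear as
soliton tau functions of the BKP hierarchy \cite{LS}.

We have not summed the correlators that contain two or more resolvents of $B$.
Their coefficients are given by the finite pairing sums of section 2. Nor have
we treated the line $\lambda=\kappa$, the F-model point $r=0$, or the
continuation to the critical couplings, which lie outside the region of
convergence. In that continuation (\ref{main}) should give access to the
boundary-changing operators of the vertex model.

\end{document}
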